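\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bfnabla}{\boldsymbol{\nabla}}
\newcommand{\bfTheta}{\boldsymbol{\Theta}}

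\title[Connections on a twice-punctured elliptic curve]{Connections on a Twice-Punctured Elliptic Curve:\\ a Short Proof of a Theorem of Loray and Ram\'irez}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pulling back along an elliptic cover turns rank 2 logarithmic connections with five poles on $\PP$ into connections with two poles on an elliptic curve $C$. Loray and Ram\'irez used this map to identify the space of generic connections on $C$, symplectically, with a trivial cotangent bundle. Their proof rests on computer algebra. We give a proof without computation: the section defining the identification is the midpoint of two Lagrangian sections exchanged by the Galois involution. The same observation leads to a one-line formula for the map. We also show that the map is a double cover by means of a linear dependence among four matrices, and we recover the description of the singular locus.
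\end{abstract}

\maketitle

\section{Introduction}

Let $(X,D)$ be a compact Riemann surface with marked points. The rank 2 logarithmic connections on it with prescribed exponents form a moduli space $\Con(X,D)$, whose irreducible locus is holomorphic symplectic. Over the stable locus of the moduli space $\Bun(X,D)$ of parabolic bundles, it is an affine bundle modelled on the cotangent bundle, that is, on the space $\Higgs(X,D)$ of Higgs bundles. Any section of this affine bundle identifies connections with Higgs fields. One would like a section for which the identification is symplectic.

Let now $\pi\colon C\to\PP$ be an elliptic cover, let $D$ consist of its four branch points and a fifth point $t$, and put $T=\pi^{-1}(t)$. Pullback, followed by the removal of apparent singularities, gives a commutative square
\[
\begin{tikzcd}
\Con(\PP,D) \arrow[r,"\Phi"] \arrow[d,dashed] & \Con(C,T) \arrow[d,dashed]\\
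\Bun(\PP,D) \arrow[r,"\phi"] & \Bun(C,T).
\end{tikzcd}
\]
Loray and Saito \cite{LS} described the left side, and Fern\'andez Vargas \cite{FV} the bottom. Starting from these two works, Loray and Ram\'irez \cite{LR} described the rest. Their main theorem \cite[Theorem~7.4 and Corollary~7.5]{LR} concerns a section $\bfnabla_0^\psi$ of the right arrow, obtained by averaging over the Galois involution $\Psi$ of $\Phi$. It says that, over the whole set of generic bundles, this section is regular and Lagrangian, and identifies $\Con(C,T)$ symplectically with $\Higgs(C,T)$, which is a trivial vector bundle there.

The proof in \cite[Sections~9.1--9.5]{LR} finds $\Psi$ in coordinates by comparing two apparent maps. It then computes three base change matrices by computer algebra, checks an identity of 2-forms on the resulting formulas, and examines the poles and determinants of the matrices. The purpose of this paper is to prove the same theorem, from the same two works, without any of these steps.

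\subsection{Structure of the paper}

Sections~\ref{sec:general} and~\ref{sec:pullback} contain the definitions. In Section~\ref{sec:monodromy} we reprove that $\Phi$ is a branched double cover \cite[Theorem~4.1]{LR}; this is needed only for the singular locus. Section~\ref{sec:recap} states what we take from \cite{FV,LS}. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

The proof of the main theorem occupies Section~\ref{sec:mainproof}, and can be summarized as follows. The Loray--Saito section $\nabla_0$ is Lagrangian and $\Psi$ is symplectic. Hence the transform of $\nabla_0$ by $\Psi$ is $\nabla_0+\alpha$ for a \emph{closed} 1-form $\alpha$. The midpoint $\nabla_0+\frac12\alpha$ is therefore both invariant and Lagrangian, and it descends to $C$. The symplectic identification descends with it, because $\Phi$ multiplies the symplectic forms of $\Con$ and of $\Higgs$ by the same factor $2$.

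The value of $\alpha$ plays no role in this argument. It can nevertheless be read off from one residue, and this gives $\Phi$ in closed form (Proposition~\ref{prop:formula}). We also recover the two theorems of \cite[Section~7]{LR} on the singular locus. The additional results of \cite[Section~10]{LR} on the apparent map are not treated here.

\subsection{Related work}

The map $\Phi$ is due to Diarra and Loray \cite{DL}, who showed that it is dominant of degree two. Its counterpart for Higgs bundles is studied by Fassarella and Loray \cite{FL}. The section $\bfnabla_0^\psi$ and the statements that we reprove belong to \cite{LR}. An averaged section had appeared before, in genus two, in the work of Heu and Loray \cite{HL}.

Two further ingredients are known. The factor $2$ in Lemma~\ref{lem:two}, and its explanation by the degree of $\pi$, are in \cite[Proposition~4.4 and Section~9.4]{LR}; see \cite{HH} for an earlier instance. We include the proof. That Lagrangian sections correspond to closed 1-forms is classical \cite{We}. In this spirit, Fassarella, Loray and Muniz show that a section identifies connections with Higgs fields symplectically exactly when it is Lagrangian \cite[Proposition~5.5]{FLM}. That criterion leaves the Lagrangian property to be checked, and we do not need it.

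In Section~\ref{sec:monodromy} we regard elements of $\SL$ as vectors in the quadratic space of $2\times2$ matrices. For two matrices this is the classical way to find an involution inverting both; see \cite{Go2}. For more matrices it underlies the work of Fan and Whang \cite{FW}; see also \cite{Hi} and, for the twice-punctured torus, \cite[Section~5.4]{LO}. We claim no novelty for the trace identity behind Lemma~\ref{lem:dependent}. Its role here is to replace the case analysis of \cite{LR}.

\subsection{Notation}

Throughout, $f(x)=x(x-1)(x-\lambda)$ with $\lambda\neq0,1$, the curve $C$ is $y^2=f(x)$, the cover is $\pi(x,y)=x$, and $\iota(x,y)=(x,-y)$. We fix $t\neq0,1,\lambda,\infty$ and put
\[
W=0+1+\lambda+\infty,\qquad D=W+t,\qquad T=\pi^*t=\mathbf t_1+\mathbf t_2.
\]
Bold letters denote objects attached to $C$, as in \cite{LR}. Exponents and weights are omitted from the notation for moduli spaces, and all varieties are reduced.

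\section{Generalities on parabolic bundles and connections}\label{sec:general}

A \emph{parabolic bundle} $(E,\ell)$ on a marked curve $(X,D)$ is a rank 2 bundle with trivial determinant and a line $\ell_p\subset E|_p$ for each $p\in D$. Given weights $\mu_p$, it is \emph{semistable} (resp.\ \emph{stable}) if
\[
-2\deg L+\sum_{\ell_p\not\subset L}\mu_p-\sum_{\ell_p\subset L}\mu_p
\]
is nonnegative (resp.\ positive) for all line subbundles $L$. A \emph{connection} on $(E,\ell)$ with exponents $\nu_p$ is a trace-free logarithmic connection whose residue at $p$ acts on $\ell_p$ by $\nu_p$. Its stability is tested on invariant subbundles only. A \emph{Higgs field} is a trace-free homomorphism $E\to E\otimes\Omega^1_X(D)$ whose residue at $p$ kills $\ell_p$. We write $\Bun$, $\Con$, $\Higgs$ for the moduli spaces of semistable objects \cite{IIS,Ni}. We write $\Rep$ for the affine quotient, by conjugation, of the space of representations $\pi_1(X\setminus D)\to\SL$ with trace $2\cos2\pi\nu_p$ around $p$.

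Fix $\nu\in\C$ with $2\nu\notin\Z$, and $0<\mu<1$. On $(\PP,D)$, the exponent and weight are $(\frac14,\frac12)$ at the points of $W$, and $(\nu,\mu)$ at $t$. On $(C,T)$ they are $(\nu,\mu)$ at both points.

By Fuchs' relation, every connection on $(\PP,D)$ is irreducible. For the same reason, an invariant line subbundle of a connection on $(C,T)$ has degree $0$ and residues $\nu,-\nu$ in some order. So every connection on $(C,T)$ is semistable, and the points of $\Con(C,T)$ correspond to the completely reducible ones. Since no $2\nu_p$ is an integer, the monodromy map $\Con\to\Rep$ is a holomorphic bijection for both curves \cite{De}. For $(\PP,D)$ it is a biholomorphism of smooth fourfolds \cite{IIS}.

Both symplectic structures come from the pairing
\begin{equation}\label{eq:pairing}
(a,b)\longmapsto\int_X\tr(a\wedge b).
\end{equation}
\begin{itemize}
\item A tangent vector to $\Con$ at an irreducible connection $\nabla$ is represented by a $\nabla$-closed $\mathfrak{sl}(E)$-valued 1-form with compact support in $X\setminus D$. On such forms, \eqref{eq:pairing} defines the symplectic form $\omega_X$ \cite{Go1,Iw}.
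\item A tangent vector to $\Bun$ at a stable bundle is a Dolbeault class in $H^1(X,\mathfrak{sl}(E,\ell))$, where $\mathfrak{sl}(E,\ell)$ is the sheaf of trace-free endomorphisms preserving $\ell$. Pairing it with Higgs fields by \eqref{eq:pairing} is Serre duality, and gives $\Higgs=T^*\Bun$ over the stable locus.
\end{itemize}
Each of the two definitions involves a normalizing constant, independent of the curve. We fix these as in \cite{LS,LR}, so that Theorem~\ref{thm:LS} holds as stated.

Over the stable locus, $\Con\to\Bun$ is an affine bundle modelled on $T^*\Bun$. We make no distinction between Higgs fields and covectors. The symplectic form of $\Higgs$ is $\dd\vartheta$, where $\vartheta$ is the Liouville form. Recall that a 1-form $\alpha$, viewed as a section of the cotangent bundle, pulls $\vartheta$ back to $\alpha$, and that translation by $\alpha$ pulls $\vartheta$ back to $\vartheta+\alpha$.

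\section{The pullback map and its involution}\label{sec:pullback}

\subsection{The maps on connections}

The \emph{positive elementary transformation} at $p$ replaces $E$ by the sheaf $E^+$ of sections having at most a simple pole at $p$, with polar part in $\ell_p$. The new parabolic line is the image of $E|_p\to E^+|_p$. Residual eigenvalues change from $(\nu^+,\nu^-)$ to $(\nu^-,\nu^+-1)$. Let $\xi$ be the connection $\dd+\frac14\,\dd f/f$ on $\cO_{\PP}(-\infty)$, whose residue is $\frac14$ at each point of $W$. Given a connection $\nabla$ on $(\PP,D)$, one defines two new connections.
\begin{itemize}
\item To obtain $\Phi(\nabla)$, pull $\nabla$ back to $C$, apply positive elementary transformations at the four ramification points, and tensor by $\pi^*\xi$. At these points the eigenvalues become zero and the monodromy trivial, so the result has poles on $T$ only.
\item To obtain $\Psi(\nabla)$, apply positive elementary transformations along $W$ and tensor by $\xi^{\otimes2}$. The result is a connection on $(\PP,D)$ with the original exponents.
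\end{itemize}
These operations work in families, so they define morphisms of moduli spaces. On the underlying parabolic bundles they induce maps $\phi$ and $\psi$. On the connections over a fixed parabolic bundle, $\Phi$ and $\Psi$ are affine maps. Their linear parts act on Higgs fields and are denoted by the same letters.

\subsection{The maps on monodromy representations}

A point of $\Rep(\PP,D)$ is given by matrices in $\SL$ with
\[
M_0M_1M_tM_\lambda M_\infty=I,\qquad \tr M_t=2\cos2\pi\nu,\qquad \tr M_i=0\quad(i\in W).
\]
In particular $M_i^{-1}=-M_i$ for $i\in W$. Elementary transformations do not affect monodromy, and $\xi$ multiplies these four matrices by one and the same square root of $-1$. Hence $\Psi$ induces the map $\Psi^{\rm top}$ that changes the signs of $M_0,M_1,M_\lambda,M_\infty$.

The group $\pi_1(C\setminus T)$ is the subgroup of even words in the orbifold group $\langle\gamma_i,\ i\in W\mid\gamma_i^2\rangle$, and it is free on the three elements $\gamma_i\gamma_\infty^{-1}$, $i\neq\infty$ (compare \cite[Section~4]{DL}). Thus $\Phi$ induces the map $\Phi^{\rm top}$ given by
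\begin{equation}\label{eq:top}
A_i=M_iM_\infty^{-1},\qquad i=0,1,\lambda.
\end{equation}
The monodromies around the two punctures are
\[
C_1=A_1A_0^{-1}A_\lambda^{-1},\qquad C_2=A_1^{-1}A_0A_\lambda,
\]
which \eqref{eq:top} turns into $M_t$ and $M_\infty M_tM_\infty^{-1}$. So $\Rep(C,T)$ is the quotient of the space of triples $\rho=(A_0,A_1,A_\lambda)$ in $\SL$ with $\tr C_1=\tr C_2=2\cos2\pi\nu$.

A connection is determined by its monodromy, so these formulas give
\begin{equation}\label{eq:galois}
\Psi\circ\Psi=\mathrm{id},\qquad \Phi\circ\Psi=\Phi.
\end{equation}

\section{The monodromy side: four dependent matrices}\label{sec:monodromy}

We call a point of $\Rep(\PP,D)$ \emph{dihedral} if $M_0,M_1,M_\lambda,M_\infty$ are antidiagonal in some basis.

\begin{Theorem}\label{thm:top}
The map $\Phi^{\rm top}$ is a surjective double cover, and it induces an isomorphism
\[
\Rep(\PP,D)/\Psi^{\rm top}\simeq\Rep(C,T).
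\]
The fixed points of $\Psi^{\rm top}$ are the dihedral representations. Their images are the diagonal representations, which form a surface, and this surface is the singular locus of $\Rep(C,T)$.
\end{Theorem}

\begin{Lemma}\label{lem:dependent}
If $\tr C_1=\tr C_2$, then $I,A_0,A_1,A_\lambda$ are linearly dependent.
\end{Lemma}

\begin{proof}
Write $X^*=(\tr X)I-X$ for the adjugate of a $2\times2$ matrix, and consider the 4-linear form
\[
\Delta(X_1,X_2,X_3,X_4)=\tr(X_1X_2^*X_3X_4^*)-\tr(X_1^*X_2X_3^*X_4).
\]
Since $XX^*=X^*X=(\det X)I$ and $\tr(XY^*)=\tr(X^*Y)$, it vanishes when two consecutive arguments agree. Hence it is alternating. It is nonzero, because $\Delta(I,X,Y,Z)=2\tr(XYZ)$ for trace-free $X,Y,Z$. So $\Delta$ is a volume form on the 4-dimensional space of matrices. Finally, $\Delta(A_1,A_0,I,A_\lambda)=\tr C_1-\tr C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
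Given $\rho$, let $V$ be the span of $I,A_0,A_1,A_\lambda$, and let $V^\perp$ be its orthogonal for the form $\tr(XY)$. By the lemma, $V^\perp\neq0$. By \eqref{eq:top}, the lifts of $\rho$ to $(\PP,D)$ are exactly
\[
M_\infty=N,\quad M_i=A_iN,\quad M_t=C_1,\qquad\text{with }N\in V^\perp,\ \det N=1.
\]
The involution $\Psi^{\rm top}$ acts by $N\mapsto-N$.

Suppose that $\rho$ is irreducible. A nonzero singular element of $V^\perp$ would be nilpotent, say $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and would force the $A_i$ to be upper triangular. So there is none, and the quadratic form $\det$ has no nontrivial zero on $V^\perp$. Hence $V^\perp$ is a line, and there are exactly two lifts $\pm N$. They are not conjugate, since only scalars commute with $\rho$.

Suppose that $\rho$ is upper triangular. If $\dim V=3$, then $V^\perp$ consists of nilpotent matrices and there is no lift. Otherwise $V$ is an algebra by Cayley--Hamilton, and contains $C_1$, whose eigenvalues are distinct. In a suitable basis $V$ is then the space of diagonal matrices, and $V^\perp$ that of antidiagonal ones. The antidiagonal matrices of determinant $1$ are conjugate under diagonal matrices. So $\rho$ has a single lift up to conjugacy, and it is dihedral. Conversely, a dihedral representation maps to a diagonal one.

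Each point of $\Rep(C,T)$ has an irreducible or diagonal representative, unique up to conjugacy. Thus $\Phi^{\rm top}$ is onto, its fibers are the orbits of $\Psi^{\rm top}$, and the fixed points are as stated.

It remains to compare coordinate rings. Conjugation and $\Psi^{\rm top}$ generate the action of the orthogonal group $\mathrm O_3(\C)$ on the four vectors $M_i\in\mathfrak{sl}_2(\C)$. The invariants of an orthogonal group are generated by the scalar products \cite[Theorem~2.9.A]{Weyl}. Here these are $\tr(M_iM_j)=-\tr(A_iA_j^{-1})$, with $A_\infty=I$, and they come from $\Rep(C,T)$. This proves the isomorphism.

Once $C_1$ is fixed, diagonal representations are parametrized by $(A_0,A_\lambda)\in(\C^*)^2$. Finally, the quotient of a smooth fourfold by an involution whose fixed locus is a surface is singular exactly along the image of that surface.
\end{proof}

\begin{Corollary}\label{cor:cover}
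The map $\Phi$ induces a biholomorphism $\Con(\PP,D)/\Psi\simeq\Con(C,T)$. Its branch locus is the surface of decomposable connections, which is the singular locus of $\Con(C,T)$.
\end{Corollary}

\begin{proof}
By the theorem, the composite $\Con(\PP,D)/\Psi\to\Con(C,T)\to\Rep(C,T)$ is biholomorphic. The second arrow is a holomorphic bijection, so both arrows are biholomorphic.
\end{proof}

\section{Recap of known results and genericity}\label{sec:recap}

The following two theorems supply the coordinates, the generic locus and the section $\nabla_0$ in terms of which the main theorem is stated. They are also the starting point of \cite{LR}, and we give them in the normalization of \cite[Sections~5 and~6]{LR}.

\begin{Theorem}[{\cite[Theorem~A and Section~6]{FV}}]\label{thm:FV}
The space $\cS=\Bun(\PP,D)$ is a del Pezzo surface of degree $4$, all of whose points are stable, and $\Bun(C,T)\simeq\PP_z\times\PP_w$. The map $\phi$ is a double cover with Galois involution $\psi$, branched along the curve $\boldsymbol\Sigma$ of strictly semistable bundles. It sends the sixteen $(-1)$-curves of $\cS$ into the eight lines $z\in W$ and $w\in W$.
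\end{Theorem}

\begin{Definition}
The set $\cS^0$ of \emph{generic} bundles on $(\PP,D)$ is the complement of the sixteen curves. The set $\cB=\Bun(C,T)^0$ of \emph{generic} bundles on $(C,T)$ is the complement of $\boldsymbol\Sigma$ and the eight lines. A superscript $0$ on $\Con$ or $\Higgs$ denotes the part lying over generic bundles. We put $\Sigma=\phi^{-1}(\boldsymbol\Sigma)$ and $\widetilde\cB=\phi^{-1}(\cB)$.
\end{Definition}

The automorphism $\psi$ permutes the $(-1)$-curves, so it preserves $\cS^0$. Moreover $\widetilde\cB\subset\cS^0$, and $\phi\colon\widetilde\cB\to\cB$ is an \'etale double cover.

\begin{Theorem}[{\cite[Sections~5.1 and~6.1]{LS}}]\label{thm:LS}
A bundle in $\cS^0$ is trivial, and its parabolic lines over $0,1,\infty,\lambda,t$ can be normalized to be spanned by $\binom01,\binom11,\binom10,\binom{u_\lambda}1,\binom{u_t}1$. The coordinates $u=(u_\lambda,u_t)$ embed $\cS^0$ as an open subset of $\{f(u_\lambda)\neq0\}\subset\C^2$. Put
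\begin{align*}
\nabla_0=\dd&+\frac14\begin{pmatrix}-1&0\\-2-4\nu&1\end{pmatrix}\frac{\dd x}{x}
+\frac14\begin{pmatrix}1+4\nu&-4\nu\\2+4\nu&-1-4\nu\end{pmatrix}\frac{\dd x}{x-1}\\
&+\frac14\begin{pmatrix}-1&2u_\lambda\\0&1\end{pmatrix}\frac{\dd x}{x-\lambda}
+\nu\begin{pmatrix}-1&2u_t\\0&1\end{pmatrix}\frac{\dd x}{x-t}.
\end{align*}
For $p=t,\lambda$, the covector $\dd u_p$ is the Higgs field
\[
\Theta_p=\begin{pmatrix}0&0\\1-u_p&0\end{pmatrix}\frac{\dd x}{x}
+\begin{pmatrix}u_p&-u_p\\u_p&-u_p\end{pmatrix}\frac{\dd x}{x-1}
+\begin{pmatrix}-u_p&u_p^2\\-1&u_p\end{pmatrix}\frac{\dd x}{x-p}.
\]
The points of $\Con(\PP,D)^0$ are the connections $\nabla_0+c_1\Theta_t+c_2\Theta_\lambda$, and
\[
\omega_{\PP}=\dd c_1\wedge\dd u_t+\dd c_2\wedge\dd u_\lambda.
\]
\end{Theorem}

For the main theorem the matrices are irrelevant. We only use that $\nabla_0$ is a regular section over $\cS^0$ and that $\Theta\mapsto\nabla_0+\Theta$ pulls $\omega_{\PP}$ back to $\dd\vartheta$.

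\section{Statement of the results}\label{sec:results}

\begin{Definition}[{\cite[Definition~7.3]{LR}}]
For $u\in\cS^0$, let $\nabla_0^\psi(u)=\frac12\big(\nabla_0(u)+\Psi\nabla_0(\psi u)\big)$.
\end{Definition}

\begin{Theorem}[Main theorem]\label{thm:main}
The family $\Phi\circ\nabla_0^\psi$ descends to a regular section
\[
\bfnabla_0^\psi\colon\ \Bun(C,T)^0\longrightarrow\Con(C,T)^0.
\]
This section is Lagrangian, and $\bfTheta\mapsto\bfnabla_0^\psi+\bfTheta$ is a symplectic isomorphism of affine bundles from $\Higgs(C,T)^0$ to $\Con(C,T)^0$. The vector bundle $\Higgs(C,T)^0$ is algebraically trivial, with frame $\bfTheta_z=\dd z$, $\bfTheta_w=\dd w$. Writing connections as $\bfnabla_0^\psi+\kappa_1\bfTheta_z+\kappa_2\bfTheta_w$, we have
\[
\Con(C,T)^0\simeq\Bun(C,T)^0\times\C^2,\qquad \omega_C=\dd\kappa_1\wedge\dd z+\dd\kappa_2\wedge\dd w.
\]
\end{Theorem}

The next statement takes the place of the base change matrices of \cite[Sections~9.3 and~9.4]{LR}.

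\begin{Proposition}\label{prop:formula}
Let $P=\big((\lambda-t)u_\lambda+\lambda(t-1)\big)u_t-t(\lambda-1)u_\lambda$. Over $\widetilde\cB$, the map $\Phi$ is given by $(z,w)=\phi(u)$ and the following equality of covectors at $u$:
\[
\kappa_1\,\phi^*\dd z+\kappa_2\,\phi^*\dd w=2(c_1\,\dd u_t+c_2\,\dd u_\lambda)+\nu\,\dd\log\frac{P^2}{f(u_\lambda)}.
\]
\end{Proposition}

\begin{Theorem}\label{thm:sing}
\leavevmode
\begin{enumerate}
\item The fixed locus of $\Psi$ in $\Con(\PP,D)^0$ is an affine subbundle of rank $1$ over $\Sigma\cap\cS^0$. In particular it has codimension $2$.
\item The singular locus $\Phi(\Fix\Psi)$ of $\Con(C,T)$ consists of the sums $(\mathbf L,\eta)\oplus\iota^*(\mathbf L,\eta)$, where $\mathbf L$ is a line bundle of degree $0$ and $\eta$ is a logarithmic connection on it with residues $\nu$ at $\mathbf t_1$ and $-\nu$ at $\mathbf t_2$.
\item Near any singular point, $\Con(C,T)$ is isomorphic to $\{x_0^2=x_1x_2\}\subset\C^5$, with
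\[
\omega_C=\frac{\dd x_1\wedge\dd x_2}{4x_0}+\dd x_3\wedge\dd x_4.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
This corresponds to \cite[Theorems~7.7 and~7.8]{LR}, where (3) is stated at a generic singular point. There $\eta$ is described as having a single pole. Fuchs' relation requires two poles, and what each summand carries once is a parabolic line.
\end{Remark}

\section{Proofs}\label{sec:proofs}

\subsection{The main theorem}\label{sec:mainproof}

\begin{Lemma}\label{lem:two}
For every Higgs field $\Theta$ we have
\begin{align*}
\Psi^*\omega_{\PP}&=\omega_{\PP}, & \psi^*(\Psi\Theta)&=\Theta &&\text{over }\cS^0,\\
\Phi^*\omega_C&=2\,\omega_{\PP}, & \phi^*(\Phi\Theta)&=2\,\Theta &&\text{over }\widetilde\cB.
\end{align*}
\end{Lemma}

\begin{proof}
A tangent vector to $\Con(\PP,D)$ is represented by a form $a$ that vanishes near $D$. The same holds for a tangent vector to $\Bun(\PP,D)$: solve $a=\bar\partial g$ on small discs around $D$, and subtract $\bar\partial(\chi g)$ for a cutoff function $\chi$. Such a deformation leaves the object unchanged near $D$, where the elementary transformations take place. Away from $D$, elementary transformations and twists do not alter $\mathfrak{sl}(E)$, its connection or its trace form.

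Hence the differentials of $\Psi$ and $\psi$ send $a$ to $a$, and those of $\Phi$ and $\phi$ send $a$ to $\pi^*a$. Likewise $\Psi\Theta=\Theta$ and $\Phi\Theta=\pi^*\Theta$ away from $D$. The four identities now follow from \eqref{eq:pairing}, since $\int_C\pi^*\beta=2\int_{\PP}\beta$ for every 2-form $\beta$.
\end{proof}

\begin{Lemma}\label{lem:mid}
Define a regular $1$-form $\alpha$ on $\cS^0$ by $\Psi\circ\nabla_0\circ\psi=\nabla_0+\alpha$. Then $\dd\alpha=0$ and $\psi^*\alpha=-\alpha$. The isomorphism
\[
j\colon\ T^*\cS^0\longrightarrow\Con(\PP,D)^0,\qquad j(\Theta)=\nabla_0^\psi+\Theta,
\]
satisfies $j^*\omega_{\PP}=\dd\vartheta$ and conjugates the cotangent lift of $\psi$ to $\Psi$.
\end{Lemma}

\begin{proof}
Put $\nabla_1=\Psi\circ\nabla_0\circ\psi$. By Theorem~\ref{thm:LS} and Lemma~\ref{lem:two},
\[
\dd\alpha=\nabla_1^*\,\omega_{\PP}=\psi^*\nabla_0^*\,\Psi^*\omega_{\PP}=\psi^*\nabla_0^*\,\omega_{\PP}=0.
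\]
As $\nabla_0^\psi=\nabla_0+\frac12\alpha$, we get $j^*\omega_{\PP}=\dd(\vartheta+\frac12\alpha)=\dd\vartheta$.

The involution $\Psi$ is affine on fibers, and sends the pair $(\nabla_0(u),\nabla_1(u))$ to $(\nabla_1(\psi u),\nabla_0(\psi u))$. So it sends the midpoint $\nabla_0^\psi(u)$ to $\nabla_0^\psi(\psi u)$, and its linear part sends $\alpha(u)$ to $-\alpha(\psi u)$. By Lemma~\ref{lem:two}, this linear part is the cotangent lift of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mid} and \eqref{eq:galois}, the morphism $\Phi\circ\nabla_0^\psi\colon\widetilde\cB\to\Con(C,T)^0$ is invariant under $\psi$. It lies over $\phi$, so it descends to a regular section $\bfnabla_0^\psi$ on $\cB=\widetilde\cB/\psi$. Hence $\mathbf j(\bfTheta)=\bfnabla_0^\psi+\bfTheta$ is an isomorphism of affine bundles. Since $\Phi$ is affine on fibers, the following square commutes:
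\[
\begin{tikzcd}
T^*\widetilde\cB \arrow[r,"j"] \arrow[d,swap,"\Phi"] & \Con(\PP,D)|_{\widetilde\cB} \arrow[d,"\Phi"]\\
T^*\cB \arrow[r,"\mathbf j"] & \Con(C,T)^0.
\end{tikzcd}
\]
By Lemma~\ref{lem:two}, the left arrow is twice the cotangent lift of the \'etale cover $\phi$. So it is an \'etale cover, and it pulls the Liouville form $\boldsymbol\vartheta$ of $T^*\cB$ back to $2\vartheta$. Therefore
\[
\Phi^*\mathbf j^*\omega_C=j^*\Phi^*\omega_C=2\,j^*\omega_{\PP}=2\,\dd\vartheta=\Phi^*\dd\boldsymbol\vartheta,
\]
and $\mathbf j^*\omega_C=\dd\boldsymbol\vartheta$. Thus $\mathbf j$ is symplectic, and the image $\bfnabla_0^\psi$ of the zero section is Lagrangian.

Finally, $\cB$ avoids the lines $z=\infty$ and $w=\infty$. So $\dd z,\dd w$ is a global frame of $T^*\cB$, and in this frame $\boldsymbol\vartheta=\kappa_1\dd z+\kappa_2\dd w$.
\end{proof}

In \cite{LR} the fields $\bfTheta_z$ and $\bfTheta_w$ are defined as $\Phi(\frac12\phi^*\dd z)$ and $\Phi(\frac12\phi^*\dd w)$. By Lemma~\ref{lem:two} they agree with ours, so the coordinates $\kappa_1,\kappa_2$ are the same.

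\subsection{The singular locus}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
(1) By Lemma~\ref{lem:mid}, we may replace $\Psi$ by the cotangent lift of $\psi$. The fixed locus of $\psi$ is the curve $\Sigma$, along which its differential has eigenvalues $1$ and $-1$. So the fixed covectors form a line bundle over $\Sigma\cap\cS^0$.

(2) By Corollary~\ref{cor:cover}, the singular locus consists of the decomposable connections. Such a connection has one summand $(\mathbf L,\eta)$ with residues $(\nu,-\nu)$ and one with residues $(-\nu,\nu)$. It lies in the image of $\Phi$, so by construction it is isomorphic to its pullback under $\iota$. Since $\iota$ exchanges $\mathbf t_1$ and $\mathbf t_2$, the second summand must be $\iota^*(\mathbf L,\eta)$. Conversely, for any such $(\mathbf L,\eta)$, the product $(\mathbf L,\eta)\otimes\iota^*(\mathbf L,\eta)$ is the pullback of the norm of $(\mathbf L,\eta)$. This norm is a holomorphic rank 1 connection on $\PP$, hence trivial. So the sum is a point of $\Con(C,T)$.

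(3) Near a fixed point, choose coordinates in which $\Psi$ is linear. Moser's proof of the Darboux theorem, run with the radial primitive, commutes with $\Psi$ (compare \cite{We}). So we may also assume that $\omega_{\PP}$ has constant coefficients. The two eigenspaces of $\Psi$ are then orthogonal for $\omega_{\PP}$, and both have dimension $2$ by Corollary~\ref{cor:cover}. After a linear change of coordinates,
\[
\Psi(y)=(-y_1,-y_2,y_3,y_4),\qquad 2\,\omega_{\PP}=\dd y_1\wedge\dd y_2+\dd y_3\wedge\dd y_4.
\]
The quotient map is $(x_0,\dots,x_4)=(y_1y_2,y_1^2,y_2^2,y_3,y_4)$, and $\dd x_1\wedge\dd x_2=4x_0\,\dd y_1\wedge\dd y_2$. We conclude by the identity $\Phi^*\omega_C=2\,\omega_{\PP}$, which extends by continuity to the complement of $\Fix\Psi$.
\end{proof}

\subsection{The map in coordinates}

The gauge transformation that realizes $\Psi$ turns out to be the Higgs field $\Theta_\lambda$ itself.

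\begin{proof}[Proof of Proposition~\ref{prop:formula}]
We have $\nabla_0+\Theta=j(\Theta-\frac12\alpha)$. The commutative square above and Lemma~\ref{lem:two} give $\kappa_1\phi^*\dd z+\kappa_2\phi^*\dd w=2\Theta-\alpha$. It remains to show that
\[
\alpha=-\nu\,\dd\log h,\qquad\text{where } h=\frac{P^2}{f(t)f(u_\lambda)}.
\]
Write $\Theta_\lambda=-G(x)\,\dd x/f(x)$. Then
\[
G=\begin{pmatrix}(\lambda-1)u_\lambda x& u_\lambda x\big((1-u_\lambda)x+u_\lambda-\lambda\big)\\ (\lambda-u_\lambda)x+\lambda(u_\lambda-1)&-(\lambda-1)u_\lambda x\end{pmatrix},\qquad G^2=f(u_\lambda)f(x)\,I.
\]
View $G$ as a map $E\to E(2)$. At each $p\in W$ it is a nonzero nilpotent, with kernel and image $\ell_p$. So it extends to the elementary transform $E^+$ of $E$ along $W$. The extension $E^+\to E(2)$ is an isomorphism, as both bundles have degree $4$, and it sends the new parabolic line at $p\in W$ to $\ell_p$. Hence $\Psi$ is the gauge transformation $G$ followed by a scalar twist, and both are regular at $x=t$. In particular $\psi(u)=(u_\lambda,\bar u_t)$, where
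\[
G(t)\binom{u_t}{1}=P\binom{\bar u_t}{1},\qquad P=g_2u_t-g_1,
\]
and $\binom{g_1}{g_2}$ is the first column of $G(t)$. Applying $G(t)$ once more gives $P\cdot(P\circ\psi)=f(t)f(u_\lambda)$. Thus $h\circ\psi=1/h$.

At $t$, the residue of $\nabla_0(\psi u)$ has the eigenvector $\binom10$ with eigenvalue $-\nu$. So the residue of $\nabla_0+\alpha$ has the eigenvector $\binom{g_1}{g_2}$ with eigenvalue $-\nu$. If $\alpha_t$ is the coefficient of $\dd u_t$ in $\alpha$, the second row of this condition reads $\nu g_2+\alpha_tP=-\nu g_2$. That is,
\[
\alpha_t=-\frac{2\nu g_2}{P}=-\nu\,\frac{\partial\log h}{\partial u_t}.
\]
The rational form $\alpha+\nu\,\dd\log h$ is therefore closed and has no $\dd u_t$ term. So it equals $r(u_\lambda)\,\dd u_\lambda$ for some rational function $r$, and is invariant under $\psi$. It is also anti-invariant, by Lemma~\ref{lem:mid} and $h\circ\psi=1/h$. Hence it is zero.
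\end{proof}

\end{document}
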